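\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Mean-field Langevin System on Random Environment:\\ a Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conforti, Kazeykina and Ren that the cluster points of the one-player mean-field Langevin system on a random environment satisfy the first order condition for equilibrium. The proof rests on a single inequality, obtained by comparing a piece of trajectory with a reversible diffusion run forward and backward in time. It uses no regularity of the densities, no functional inequality and no theory of gradient flows. As a by-product, the theorem holds on an arbitrary Polish environment, for Lipschitz drifts and square integrable initial laws.
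\end{abstract}

\section{Introduction}

The long-time behaviour of noisy gradient descent is a basic question in the mean-field theory of games and of neural networks. Conforti, Kazeykina and Ren \cite{CKR} study it for strategies which are probability measures on $\R^N\times\Y$ with a prescribed marginal $\m$ on the environment $\Y$. For a single player, who minimizes the free energy $V=F+\frac{\sigma^2}{2}H$ with $H$ the entropy, the descent is the mean-field Langevin (MFL) system
\begin{equation}\label{eq:MFL}
dX_t=-\nabla_x\frac{\delta F}{\delta\nu}(\pi_t,X_t,Y)\,dt+\sigma\,dW_t,\qquad \pi_t={\rm Law}(X_t,Y).
\end{equation}
Their convergence theorem \cite[Theorem 3.12]{CKR} states that every $\cW_2$-cluster point of $(\pi_t)$ solves the first order equation of the minimization problem, however strong the interaction and without convexity. This theorem is the subject of the present paper. We also give a brief proof of the first order condition \cite[Theorem 3.1]{CKR}, which identifies the limit in the convex case. The contraction estimate of \cite{CKR} for weakly interacting players is an independent result, which we do not discuss.

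The proofs known to us start from a formula for the dissipation of $V$ in terms of the Fisher information. In \cite{CKR}, which follows \cite{HRSS,HKR}, the formula comes from parabolic regularity, probabilistic estimates on $\nabla\ln\pi_t$ and It\^o's formula for functions of measures. One then applies LaSalle's principle, and makes up for the discontinuity of the entropy with the HWI inequality \cite{OV}. This last step restricts the environment. Carrillo, Gvalani and Wu \cite{CGW} shorten the second half of such arguments by using the lower semicontinuity of the slope. Their principle applies once the dynamics has been identified as a curve of maximal slope in the sense of \cite{AGS}; see \cite{BB} for a version of that theory with a fixed marginal. Without environment, for convex $F$ and under a uniform log-Sobolev inequality, Chizat \cite{Chizat} and Nitanda, Wu and Suzuki \cite{NWS} obtain an exponential rate in a few lines, again taking the dissipation formula as input.

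Our proof bypasses that formula. On a short interval $[t,t+h]$ we average $\frac{\delta F}{\delta\nu}$ along the segment from $\pi_t$ to $\pi_{t+h}$. This gives a fixed potential $u$ for which the increment of $V$ is \emph{exactly} an increment of entropy relative to $e^{-2u/\sigma^2}$. The diffusion in the potential $u$ is reversible, and it is within relative entropy $O(h^2)$ of \eqref{eq:MFL}. We run it backward from $\pi_{t+h}$, tilt it by a test vector field, and write down that a relative entropy is nonnegative. The resulting inequality (Proposition \ref{prop:key}) contains no derivative of $\pi_t$, so one can pass to a cluster point directly.

Several ingredients are borrowed. The link between entropy and time reversal is due to F\"ollmer \cite{Follmer}. It is used to compute entropy dissipation in \cite{FJ,Fathi,KST} and, closest to our setting, by Tschiderer and Yeung \cite{TY} for the granular media equation. The comparison of forward and backward path laws is also the usual approach to entropy production \cite{MN}. Gibbs measures with frozen interaction are central in \cite{Chizat,NWS}, averaging a gradient along a segment is the discrete gradient of numerical analysis \cite{MQR}, and test fields give the familiar dual form of the Fisher information. What we add is their combination in one step, in which the drift of the reversed MFL system never has to be found.

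Section \ref{sec:notation} fixes the setting and Section \ref{sec:main} states the results. Section \ref{sec:app} gives an application to games, and Section \ref{sec:proofs} contains the proofs.

\section{Notation and definitions}\label{sec:notation}

\subsection{Preliminary}

Let $\Y$ be a Polish metric space with a probability measure $\m$, and let $p\ge1$. For $\bar x=(x,y)\in\R^N\times\Y$, we write $|\bar x|$ for the distance to a fixed base point. Let $\Pi$ be the set of probability measures on $\R^N\times\Y$ with finite $p$-th moment and second marginal $\m$, equipped with the Wasserstein distance $\cW_p$. The operators $\nabla$ and $\dv$ act on $x$ only.

We write $H(\cdot|\cdot)\ge0$ for the relative entropy of two probability measures. If $\mu\in\Pi$ has a density $\mu(x|y)$ with respect to $dx\,\m(dy)$, we set $H(\mu)=\int\ln\mu(x|y)\,d\mu$; otherwise $H(\mu)=+\infty$. Comparison with the density $ce^{-|x|}$ shows that the negative part of $\ln\mu(x|y)$ is $\mu$-integrable and that
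\begin{equation}\label{eq:Hlow}
H(\mu)\ge\ln c-\int|x|\,d\mu .
\end{equation}
Given $\sigma>0$, we put $\eta=\sigma^2/2$ and $V=F+\eta H$. We abbreviate $\frac{\delta F}{\delta\nu}(\mu,\cdot)$ to $U_\mu$.

\begin{assum}\label{as:base}
The function $F:\Pi\to\R$ is continuous, and
\begin{equation}\label{eq:deriv}
F(\nu)-F(\mu)=\int_0^1\!\!\int U_{(1-\lambda)\mu+\lambda\nu}\,d(\nu-\mu)\,d\lambda\qquad\text{for all }\mu,\nu\in\Pi,
\end{equation}
where $U_\mu(x,y)$ is measurable, continuous in $\mu$, $C^1$ in $x$, and satisfies $\sup_\mu|U_\mu(\bar x)|\le C(1+|\bar x|^p)$.
\end{assum}

The solutions of the first order equation form the set
\[
\cI=\big\{\mu\in\Pi:\ \nabla U_\mu(\cdot,y)+\eta\nabla\ln\mu(\cdot|y)=0\ \text{ for $\m$-a.e. }y\big\}.
\]
In other words, $\mu\in\cI$ when $\mu(\cdot|y)$ is proportional to $e^{-U_\mu(\cdot,y)/\eta}$ for $\m$-a.e.\ $y$.

\subsection{Mean-field Langevin system}

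\begin{assum}\label{as:lip}
Assumption \ref{as:base} holds with $p=2$, and there is $L$ such that, for all arguments,
\[
|\nabla U_\mu(x,y)-\nabla U_\nu(x',y)|\le L\big(\cW_2(\mu,\nu)+|x-x'|\big),\qquad|\nabla U_\mu(0,y)|\le L .
\]
\end{assum}

Let $(X_0,Y)$ have law $\pi_0\in\Pi$ and be independent of the Brownian motion $W$. Under Assumption \ref{as:lip}, Picard iteration gives a unique solution of \eqref{eq:MFL}. Since the drift has linear growth, Gronwall's lemma shows that $M_t:=1+\E|X_t|^2$ is locally bounded and that
\begin{equation}\label{eq:incr}
\E|X_{t+r}-X_t|^2\le CM_t\,r\qquad\text{for }t\ge0,\ 0\le r\le1 .
\end{equation}

We use two classical facts about equations $dZ_r=b(r,Z_r)\,dr+\sigma\,dW_r$ on $[0,h]$, with $b$ measurable, uniformly Lipschitz in space, and $b(\cdot,0)$ bounded. Both will be applied for each fixed value of $y$. The canonical path is denoted by $\omega$.

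\medskip\noindent{\bf (G)} \emph{Girsanov's formula} \cite[Theorem 3.5.1 and Corollary 3.5.16]{KS}. If $P,P'$ are the laws of the solutions with drifts $b,b'$ and the same square integrable initial law, then
\[
H(P|P')=\frac1{2\sigma^2}\,\E^P\!\int_0^h|b-b'|^2(r,\omega_r)\,dr .
\]

\noindent{\bf (R)} \emph{Reversibility} \cite{Kolmogorov}. Let $\nabla u$ be Lipschitz, and let $Q^x$ be the law of the solution with drift $-\nabla u$ started at $x$. Then the $\sigma$-finite measure $\int Q^xe^{-u(x)/\eta}dx$ is invariant under $\omega\mapsto(\omega_{h-r})_{r\le h}$.

\medskip\noindent We recall why (R) holds. Brownian motion $\sigma W$ started from Lebesgue measure is reversible. For $u\in C^2$, the Girsanov and It\^o formulas show that the measure in (R) has, with respect to it, the symmetric density
\[
\exp\Big(-\frac{u(\omega_0)+u(\omega_h)}{\sigma^2}+\frac12\int_0^h\Big(\Delta u-\frac{|\nabla u|^2}{\sigma^2}\Big)(\omega_r)\,dr\Big).
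\]
In general one mollifies $u$. The drifts, and hence the solutions, converge uniformly, so the symmetry passes to the limit.

\section{Main results}\label{sec:main}

\subsection{Optimization with marginal constraint}

\begin{theorem}[First order condition]\label{thm:FOC}
Under Assumption \ref{as:base}, every minimizer of $V$ on $\Pi$ belongs to $\cI$. If $V$ is convex, in particular if $F$ is convex, then every element of $\cI$ is a minimizer.
\end{theorem}

\subsection{Convergence of the MFL system}

\begin{theorem}[Cluster points]\label{thm:main}
Let Assumption \ref{as:lip} hold and let $\pi_0\in\Pi$. Then $t\mapsto V(\pi_t)$ is finite and nonincreasing on $(0,\infty)$, and every $\cW_2$-cluster point of $(\pi_t)$ as $t\to\infty$ belongs to $\cI$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.12]{CKR}. That theorem assumes in addition that the drift is dissipative and $C^3$ in $x$, that $\nabla^2U_\mu$ is jointly continuous, that $\pi_0$ has a moment of order $q>2$, and that $\Y$ is either countable or Euclidean with a semiconvexity condition. The energy identity \cite[Theorem 3.11]{CKR}, on which the original proof relies, is neither used nor reproved here.
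\end{remark}

Dissipativity serves only to guarantee that cluster points exist.

\begin{corollary}[Convergence]\label{cor:conv}
Assume moreover that for some $\e,R>0$,
\begin{equation}\label{eq:diss}
x\cdot\nabla U_\mu(x,y)\ge\e|x|^2\qquad\text{for all }|x|\ge R,\ \mu\in\Pi,\ y\in\Y .
\end{equation}
Then $\cI\ne\emptyset$ and $\inf_{\mu\in\cI}\cW_2(\pi_t,\mu)\to0$. If $V$ is convex, $\cI$ is the set of its minimizers. If $V$ is strictly convex on $\{V<\infty\}$, in particular if $F$ is convex, then $\pi_t$ converges in $\cW_2$ to the unique minimizer.
\end{corollary}

\begin{remark}
In \cite[Corollary 3.14]{CKR} the last conclusion is stated for convex $V$. It should be read for convex $F$, as in the introduction of that paper, because convexity of $V$ alone does not make $\cI$ a singleton. Indeed, take $N=\eta=1$ and no environment. Let $\mu_s=(1+s\sin x)\gamma$ with $\gamma$ the standard Gaussian density, and set
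\[
F(\mu)=\min_{|s|\le1/2}\Big\{-\int\ln\mu_s\,d\mu+a(\mu,s)^2\Big\},\qquad a(\mu,s)=\int\sin x\,d(\mu-\mu_s).
\]
The bracket is uniformly convex in $s$ and its $s$-derivative is Lipschitz in $\mu$, so the optimal $s=s(\mu)$ is Lipschitz. Hence $U_\mu=-\ln\mu_{s(\mu)}+2a(\mu,s(\mu))\sin x$, which satisfies all the hypotheses of \cite[Theorem 3.12]{CKR}. By joint convexity $V(\mu)=\min_s\{H(\mu|\mu_s)+a(\mu,s)^2\}$ is convex, and every $\mu_s$ minimizes it.
\end{remark}

\section{Application}\label{sec:app}

Although Theorem \ref{thm:main} concerns one player, it covers games with a common cost, on any Polish environment. Write $x=(x^1,\dots,x^n)$, let $\mu^i$ be the law of $(x^i,y)$ under $\mu$, and suppose that player $i$ minimizes $F+\eta H(\mu^i)$ over $\mu^i$, where
\[
F(\mu)=\Phi\Big(\int\varphi^1d\mu^1,\dots,\int\varphi^nd\mu^n\Big)+\frac\kappa2\int|x|^2d\mu,\qquad\kappa>0 .
\]
Let $\Phi$ be $C^2$ and convex in each of its $n$ arguments separately. Let the features $\varphi^i(x^i,y)$ be bounded and Lipschitz, with gradients uniformly Lipschitz in $x^i$. Then Assumption \ref{as:lip} and \eqref{eq:diss} hold. As $U_\mu$ is a sum of functions of $(x^i,y)$, equation \eqref{eq:MFL} is the MFL system of the game, and the marginals of any $\mu\in\cI$ solve the first order equations of the individual players. By Theorem \ref{thm:FOC} they form a Nash equilibrium. By Corollary \ref{cor:conv}, $\pi_t$ approaches the set of Nash equilibria, whatever the strength of the interaction.

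\section{Proofs}\label{sec:proofs}

\subsection{Optimization with marginal constraint}

This subsection is not needed for Theorem \ref{thm:main}. It reduces Theorem \ref{thm:FOC} to the Gibbs variational principle.

\begin{proof}[Proof of Theorem \ref{thm:FOC}]
Fix $\mu\in\Pi$ and consider the convex function $J(\nu)=\int U_\mu\,d\nu+\eta H(\nu)$. If $\mu$ and $\nu$ have finite entropy and $\mu^\e=\mu+\e(\nu-\mu)$, then \eqref{eq:deriv} and dominated convergence give
\[
V(\mu^\e)-V(\mu)=J(\mu^\e)-J(\mu)+o(\e).
\]
So if $\mu$ minimizes $V$, it minimizes $J$, and the converse holds when $V$ is convex. It remains to see that $\mu$ minimizes $J$ if and only if $\mu\in\cI$.

Let $Z_R(y)=\int_{|x|\le R}e^{-U_\mu(x,y)/\eta}dx$, which increases to a limit $Z(y)$. The growth bound on $U_\mu$ gives $\ln Z_R\in L^1(\m)$. If $\mu$ minimizes $J$, comparison with the density $1_{|x|\le R}\,e^{-U_\mu/\eta}/Z_R$ and monotone convergence give
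\begin{equation}\label{eq:J}
-\infty<J(\mu)\le-\eta\int\ln Z\,d\m .
\end{equation}
If instead $\mu\in\cI$, then $\ln Z=-U_\mu/\eta-\ln\mu(x|y)$ has a $\mu$-integrable positive part. In both cases $\ln Z\in L^1(\m)$. Thus $\hat\mu=Z^{-1}e^{-U_\mu/\eta}dx\,\m(dy)$ is a probability measure, and
\[
J(\nu)=\eta H(\nu|\hat\mu)-\eta\int\ln Z\,d\m\qquad\text{for all }\nu\in\Pi .
\]
In the first case \eqref{eq:J} forces $\mu=\hat\mu$, that is, $\mu\in\cI$. In the second case $\mu=\hat\mu$ minimizes $J$.
\end{proof}

\subsection{One step of the dynamics}

From now on Assumption \ref{as:lip} is in force. We first note that
\begin{equation}\label{eq:finite}
H(\pi_t)<\infty\qquad\text{for }t>0 .
\end{equation}
Indeed, the law $\rho$ of $(X_0+\sigma W_t,Y)$ has a density bounded by $(2\pi\sigma^2t)^{-N/2}$. Moreover $H(\pi_t|\rho)<\infty$, by (G) with $b'=0$ and because taking marginals decreases relative entropy.

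Let $\cT$ be the vector space of measurable fields $\psi:\R^N\times\Y\to\R^N$ which vanish for $x$ outside a fixed ball and are $C^1$ in $x$, with $\nabla\psi$ Lipschitz in $x$ uniformly in $y$. For such a field, $\psi$ and $\nabla\psi$ are bounded. Set
\[
\Lambda_\mu(\psi)=\int\big(\psi\cdot\nabla U_\mu-\eta\dv\psi\big)\,d\mu ,
\]
which is the weak form of $\nabla U_\mu+\eta\nabla\ln\mu$.

\begin{proposition}\label{prop:key}
For each $\psi\in\cT$ there is $C$ such that, for all $t>0$ and $0<h\le1$,
\begin{equation}\label{eq:key}
V(\pi_t)-V(\pi_{t+h})\ \ge\ h\Big(2\Lambda_{\pi_t}(\psi)-\int|\psi|^2d\pi_t\Big)-CM_t\,h^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: freezing the potential.} Define
\[
u=\int_0^1U_{(1-\lambda)\pi_t+\lambda\pi_{t+h}}\,d\lambda,\qquad f_0=\pi_t(x|y)\,e^{u/\eta},\qquad f_1=\pi_{t+h}(x|y)\,e^{u/\eta}.
\]
By \eqref{eq:deriv} and \eqref{eq:finite},
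\begin{equation}\label{eq:exact}
V(\pi_t)-V(\pi_{t+h})=\eta\,\E\big[\ln f_0(X_t,Y)-\ln f_1(X_{t+h},Y)\big],
\end{equation}
both terms being integrable. The field $\nabla u$ is $L$-Lipschitz in $x$. By \eqref{eq:incr} and the convexity of $\cW_2^2$,
\begin{equation}\label{eq:close}
\sup_{x,y}|\nabla U_{\pi_{t+r}}-\nabla u|^2\le CM_t\,h\qquad\text{for }0\le r\le h .
\end{equation}

\emph{Step 2: forward and backward.} Let $Q^{x,y}$ be the law of the diffusion with drift $-\nabla u(\cdot,y)$ started at $x$. On $C([0,h];\R^N)\times\Y$ consider the measure and the functions
\begin{gather*}
Q(d\omega,dy)=\Big(\int Q^{x,y}(d\omega)\,e^{-u(x,y)/\eta}dx\Big)\m(dy),\\
G=\omega_0-\omega_h+\int_0^h\nabla u(\omega_r,y)\,dr,\qquad\Theta=\psi(\omega_h,y)\cdot G-h|\psi(\omega_h,y)|^2,
\end{gather*}
and put
\[
P^{\rightarrow}=f_0(\omega_0,y)\,Q,\qquad P^{\leftarrow}=f_1(\omega_h,y)\,e^{\Theta/\eta}\,Q .
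\]
The first measure is the law of the frozen diffusion started from $\pi_t$. The second is also a probability measure. Indeed, by (R) we may replace $Q^{x,y}$ in the definition of $Q$ by its time reversal. Under the latter, $\omega_h=x$ and $G$ is the total increment of the driving noise, with law $\mathcal N(0,2\eta h\,{\rm Id})$. So $e^{\Theta/\eta}$ has mean one, and the mass of $P^{\leftarrow}$ is $\int f_1e^{-u/\eta}dx\,\m(dy)=1$.

Let $P$ be the law of $((X_{t+r})_{r\le h},Y)$. By (G) and \eqref{eq:close}, $\eta H(P|P^{\rightarrow})\le CM_th^2$. In particular $P\ll Q$, and $P\ll P^{\leftarrow}$ because $f_1(\omega_h,y)>0$ $P$-a.s. Therefore
\[
0\le H(P|P^{\leftarrow})=H(P|P^{\rightarrow})+\E^P\Big[\ln f_0(\omega_0,y)-\ln f_1(\omega_h,y)-\frac{\Theta}{\eta}\Big].
\]
Together with \eqref{eq:exact}, this gives
\begin{equation}\label{eq:theta}
V(\pi_t)-V(\pi_{t+h})\ge\E^P[\Theta]-CM_t\,h^2 .
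\end{equation}

\emph{Step 3: the mean of $\Theta$.} We omit the argument $Y$, and write $O(h^a)$ for a random quantity with $L^2$ norm at most $CM_t^{1/2}h^a$. Let $B=\sigma(W_{t+h}-W_t)=O(h^{1/2})$. By \eqref{eq:MFL}, \eqref{eq:incr} and \eqref{eq:close}, along the path of $X$ we have
\begin{gather*}
G=\int_0^h(\nabla U_{\pi_{t+r}}+\nabla u)(X_{t+r})\,dr-B=2h\nabla U_{\pi_t}(X_t)-B+O(h^{3/2}),\\
\psi(X_{t+h})=\psi(X_t+B)+O(h)=\psi(X_t)+O(h^{1/2}).
\end{gather*}
By the Cauchy--Schwarz inequality, up to an error of at most $CM_th^{3/2}$,
\[
\E^P[\Theta]=2h\,\E\big[(\psi\cdot\nabla U_{\pi_t})(X_t)\big]-\E\big[\psi(X_t+B)\cdot B\big]-h\,\E|\psi(X_t)|^2 .
\]
Since $B$ is independent of $(X_t,Y)$, Gaussian integration by parts gives
\[
\E\big[\psi(X_t+B)\cdot B\big]=2\eta h\,\E\big[\dv\psi(X_t+B)\big],
\]
which is within $Ch^{3/2}$ of $2\eta h\,\E[\dv\psi(X_t)]$. Inserting this in \eqref{eq:theta} proves \eqref{eq:key}.
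\end{proof}

\subsection{Convergence of the MFL system}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} By \eqref{eq:Hlow} and \eqref{eq:finite}, $V(\pi_t)$ is finite for $t>0$. Cut an interval $[s,s']\subset(0,\infty)$ into $k$ equal parts and apply \eqref{eq:key} with $\psi=0$ on each. The errors add up to at most a constant times $k^{-1/2}$, so $V(\pi_{s'})\le V(\pi_s)$.

Now let $t_n\to\infty$ and $\pi_{t_n}\to\mu$ in $\cW_2$. Then $\mu\in\Pi$, and $M_{t_n}$ and $F(\pi_{t_n})$ are bounded. By \eqref{eq:Hlow}, $V(\pi_{t_n})$ is bounded below. Hence $V(\pi_t)$ has a finite limit as $t\to\infty$.

\emph{Step 2.} Fix $\psi\in\cT$. We claim that $\Lambda_{\pi_{t_n}}(\psi)\to\Lambda_\mu(\psi)$. Since $\nabla U_{\pi_{t_n}}\to\nabla U_\mu$ uniformly, it suffices that $\int\phi\,d\pi_{t_n}\to\int\phi\,d\mu$ for $\phi=\psi\cdot\nabla U_\mu-\eta\dv\psi$. This is weak convergence, except that $\phi$ is only measurable in $y$. But $\phi$ is bounded, and is compactly supported and Lipschitz in $x$ uniformly in $y$. A partition of unity therefore approximates it uniformly by finite sums $\sum_j\chi_j(x)\phi(x_j,y)$ with $\chi_j\in C_c(\R^N)$. Each $\phi(x_j,\cdot)$ is in turn approximated in $L^1(\m)$ by bounded continuous functions. The resulting errors are uniform over $\Pi$, because the marginal $\m$ is fixed. The claim follows.

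Apply \eqref{eq:key} at $t=t_n$ with $h$ fixed. The left side tends to $0$ by Step 1, so
\[
2\Lambda_\mu(\psi)\le\|\psi\|_\infty^2+C\sqrt h\,\sup_nM_{t_n} .
\]
Letting $h\to0$ gives $2\Lambda_\mu(\psi)\le\|\psi\|^2_\infty$ for all $\psi\in\cT$. As $\Lambda_\mu$ is linear, replacing $\psi$ by $a\psi$ with $a\to0^\pm$ shows that $\Lambda_\mu=0$.

\emph{Step 3.} Let $w(x,y)=e^{(U_\mu(x,y)-U_\mu(0,y))/\eta}$. For a Borel set $A\subset\Y$ and $\zeta\in C_c^\infty(\R^N;\R^N)$, the field $\psi=1_A(y)\,w(x,y)\,\zeta(x)$ belongs to $\cT$ by Assumption \ref{as:lip}, and
\[
0=\Lambda_\mu(\psi)=-\eta\int_A\int\dv\zeta(x)\;w(x,y)\,\mu(dx|y)\,\m(dy).
\]
Let $A$ vary, and let $\zeta$ run through a countable family which is $C^1$-dense among the fields supported in each ball of integer radius. We find that, for $\m$-a.e.\ $y$, the Radon measure $w(x,y)\mu(dx|y)$ has zero distributional gradient. It is therefore a multiple of Lebesgue measure, which means that $\mu\in\cI$.
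\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
By \eqref{eq:diss} and It\^o's formula, for $k=2,4$ the drift of $|X_t|^k$ is at most $C-\e|X_t|^k$. Hence $\E[|X_t|^k\,|\,X_0,Y]\le|X_0|^k+C$ for all $t$, and
\[
\sup_{t\ge0}\E\big[|X_t|^21_{|X_t|>K}\big]\le\E\Big[\min\Big(|X_0|^2+C,\ \frac{|X_0|^4+C}{K^2}\Big)\Big],
\]
which tends to $0$ as $K\to\infty$ by dominated convergence. The law of $Y$ being fixed, $(\pi_t)_{t\ge0}$ is relatively compact for $\cW_2$. The first assertion now follows from Theorem \ref{thm:main}, and the others from Theorem \ref{thm:FOC} and the strict convexity of $H$.
\end{proof}

\end{document}
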